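\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\Ybar}{\overline{Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{ht}

\title{An elementary approach to tropical compactification in log-regular varieties}
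\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14T20; 14A21; 14M25}

\begin{document}

\begin{abstract}
We give a short proof of Ulirsch's structure theorem and properness criterion for closed subsets of log-regular varieties. It rests on two lemmas in commutative algebra and assumes no result from tropical geometry. The remaining assertion of his compactification theorem, that the closure meets the strata in the expected dimension, is false as stated. We give a counterexample and prove the assertion under a local form of its hypothesis, which is also necessary.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a log-regular variety, in the sense of Kato \cite{Kato}, over an algebraically closed field $k$. It is a finite union of locally closed \emph{strata}, one of which, $X_0$, is open and dense. A stratum $E$ determines a cone $\sigma_E$ of dimension $\codim_XE$, and these cones form a complex $\Sigma_X$. In \cite{Ulirsch} Ulirsch attaches to each closed subset $Y\subseteq X_0$ a \emph{tropical variety} $\Trop_X(Y)\subseteq\Sigma_X$ and uses it to study the closure $\Ybar$ of $Y$ in $X$. His proofs reduce to known theorems on subvarieties of tori. We give a direct argument, which proves those theorems along the way.

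The first result is \cite[Theorem 1.1]{Ulirsch}, a logarithmic version of the theorem of Bieri and Groves \cite{BG}.

\begin{theorem}\label{thm_structure}
For every closed subset $Y\subseteq X_0$, some finite rational subdivision of $\Sigma_X$ has a subcomplex of dimension at most $\dim Y$ whose support is $\Trop_X(Y)$.
\end{theorem}

Now fix a log-regular compactification $X'$ of $X$, that is, a proper log-regular variety containing $X$ as an open union of strata. The main theorem \cite[Theorem 1.2]{Ulirsch} has two parts. The first is a criterion for $\Ybar$ to be proper. The second says that, if $\Trop_{X'}(Y)\supseteq\Sigma_X$, then $\Ybar$ meets every stratum $E$ and
\begin{equation}\label{eq_expected}
\dim \Ybar\cap E=\dim Y-\codim_XE \ .
\end{equation}
Formula \eqref{eq_expected} cannot be proved in this generality: \emph{it fails for an irreducible surface in the toric variety $\A^2\times\Gm$} (Example \ref{example_toric}). We prove all other assertions of the theorem as they stand, and for equidimensional $Y$ we determine exactly when \eqref{eq_expected} holds.

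Say that $\Ybar\cap E$ has the \emph{expected dimension} if each of its irreducible components has dimension $\dim Y-\codim_XE$. For an open subset $U\subseteq X$, let $\Trop_U(Y)$ be the part of $\Trop_X(Y)$ that comes from valuations centered in $U$.

\begin{theorem}\label{thm_main}
The following hold for every closed subset $Y\subseteq X_0$.
\begin{enumerate}[(i)]
\item Properness of $\Ybar$ over $k$ is equivalent to the inclusion $\Trop_{X'}(Y)\subseteq\Sigma_X$.
\item Assume $\Trop_{X'}(Y)\supseteq\Sigma_X$. Then $\Ybar$ meets every stratum of $X$. If, moreover, $Y$ is equidimensional and no stratum other than $X_0$ contains a closed curve of $\Ybar$, then all these intersections have the expected dimension.
\item Assume that $Y$ is equidimensional, and let $E$ be a stratum. Then $\Ybar\cap E$ has the expected dimension if and only if $\Trop_U(Y)\supseteq\sigma_E$ for every open subset $U\subseteq X$ that meets $\Ybar\cap E$.
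\end{enumerate}
\end{theorem}

So the hypothesis of \cite{Ulirsch} becomes the right one when it is imposed Zariski locally. Equidimensionality cannot be dropped (Example \ref{example_mixed}).

When $X$ is toric, part (i) is Tevelev's criterion \cite[Proposition 2.3]{Tevelev}. If the support of the fan of $X$ equals the usual tropical variety of $Y$, then $\Ybar$ is proper, and the orbits, being affine, contain none of its closed curves. Part (ii) therefore contains the implication of \cite[Theorem 2.4]{Hacking} that \eqref{eq_expected} was meant to generalize.

One can also keep the original hypothesis and obtain \eqref{eq_expected} after modifying $X$.

\begin{theorem}\label{thm_modification}
Let $Y\subseteq X_0$ be closed and equidimensional. There is a toroidal modification $\widetilde X\to X$ in which the closure of $Y$ meets exactly those strata whose cones lie in $\Trop_X(Y)$, and meets each of them in the expected dimension.
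\end{theorem}

In particular, the application \cite[Theorem 1.3]{Ulirsch}, which was deduced from \eqref{eq_expected}, remains true for equidimensional $Y$.

\begin{corollary}\label{cor_existence}
Let $X_0$ be a smooth variety in characteristic $0$, and let $Y\subseteq X_0$ be closed, non-empty and equidimensional. Then $X_0$ is the open stratum of a log-regular variety in which the closure of $Y$ is proper and meets every stratum, in the expected dimension.
\end{corollary}

The proofs use two lemmas. Lemma \ref{lemma_lifting} says that a component of $\Ybar\cap E$ of the expected dimension puts the whole cone $\sigma_E$ into the tropical variety. The reason is that a formal branch of $\Ybar$ along this component is a finite extension of a power series ring, so monomial valuations extend to it. Lemma \ref{lemma_cutting} says that the expected dimension is reached after cutting the cones by finitely many hyperplanes. These are read off from one algebraic relation for each set of $\dim Y+1$ coordinates.

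For comparison, the argument in \cite{Ulirsch} uses \'etale toric charts, a lifting lemma over non-trivially valued fields, the Bieri--Groves theorem and \cite[Theorem 2.4]{Hacking}. Other routes to polyhedrality pass through Gr\"obner complexes \cite{Gubler}, through standard bases in power series rings \cite{PPS}, or through a normal crossings compactification \cite{HKT}. Tevelev \cite{Tevelev} constructs his compactifications, which have a stronger flatness property, with a Hilbert scheme. None of these tools is needed for Theorems \ref{thm_structure}--\ref{thm_modification}. The cohomological results of \cite{Ulirsch} are independent of these theorems and are not treated here.

Both lemmas have precedents. Constraining a tropical variety by polynomial relations among coordinates goes back to Bergman \cite{Bergman} and to \cite{BG}. The closest work to Lemma \ref{lemma_cutting} that we know is Khovanskii's elementary proof \cite{Khovanskii} of the good compactification theorem for complex tori. It also uses Newton polyhedra of such relations, chosen there by induction through generic projections. The conclusion of Lemma \ref{lemma_lifting} is a form of the geometric tropicalization of Hacking, Keel and Tevelev \cite{HKT}. That a dimension condition suffices for it appears in \cite{Cueto} in characteristic $0$, and also in \cite{MR}. Monomial valuations on completed monoid rings are those used by Thuillier \cite{Thuillier}, and extension of valuations is a basic tool in \cite{BG} and \cite{PPS}. Our proof of Theorem \ref{thm_main} (i) is the usual deduction from Tevelev's lemma, as in \cite{Tevelev,Gubler,Ulirsch}. The induction in part (ii) is a variant of Tevelev's argument recorded in \cite[Theorem 2.4]{Hacking}.

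\subsection{Conventions}

Varieties are integral, separated and of finite type over $k$. Logarithmic structures are fine and saturated and, as in \cite{Ulirsch}, live on the Zariski site. Cones are rational polyhedral, subdivisions are finite, and $\mathring\tau$ is the relative interior of a cone $\tau$. The monomials of a monoid algebra are written $z^m$.

A \emph{valuation} on a ring $B$ is a map $v\colon B\to\R\cup\{\infty\}$ with $v(0)=\infty$, $v(1)=0$, $v(ab)=v(a)+v(b)$ and $v(a+b)\geq\min(v(a),v(b))$. Its \emph{kernel} is the prime ideal $\{v=\infty\}$. It is \emph{bounded} if $v\geq0$, and then its \emph{center} is the prime ideal $\{v>0\}$. A bounded valuation vanishes on units.

Besides basic dimension theory, we use four textbook facts.
\begin{enumerate}
\item[(A1)] A complete noetherian local ring containing a field has a coefficient field \cite[Theorem 28.3]{Matsumura}.
\item[(A2)] If $(\Lambda,\mathfrak m)\to R$ is a local homomorphism of complete noetherian local rings and $R/\mathfrak mR$ is finite over $\Lambda/\mathfrak m$, then $R$ is finite over $\Lambda$ \cite[Theorem 8.4]{Matsumura}.
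\item[(A3)] A real valuation of a field extends to a real valuation of any finite extension field \cite[Chapter VI, \S8]{Bourbaki}.
\item[(A4)] A noetherian local domain that is not a field is dominated by a discrete valuation ring of its fraction field \cite[Tag 00PH]{Stacks}.
\end{enumerate}

\section{Log-regular varieties}

\subsection{Strata and charts}

We recall the local description of a log-regular variety $(X,M_X)$ from \cite[Sections 7 and 10]{Kato}. Let $x$ be a point of a stratum $E$. The monoid $P=M_{X,x}/\calO_{X,x}^\ast$ depends only on $E$. It is finitely generated and saturated, its only unit is $0$, and $M=P^{gp}$ is a lattice of rank $\codim_XE$. The cone of $E$ is
\begin{equation*}
\sigma_E=\Hom(P,\R_{\geq0})\subseteq\Hom(M,\R) \ .
\end{equation*}
It is strictly convex and of full dimension. The closure of a stratum is a union of strata, and the faces of $\sigma_E$ are the cones of the strata whose closures contain $E$. Gluing along faces gives $\Sigma_X$, which is the disjoint union of the sets $\mathring\sigma_E$.

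On every sufficiently small affine neighborhood $U$ of $x$, the logarithmic structure is induced by a homomorphism $\chi\colon P\to(\calO_X(U),\cdot)$, written $p\mapsto\chi^p$, with the following properties.
\begin{enumerate}
\item[(C1)] The set $U\cap X_0$ is the locus where no $\chi^p$ vanishes.
\item[(C2)] The set $U\cap E$ is the common zero locus of the $\chi^p$ with $p\neq0$.
\item[(C3)] On the intersection of $U$ with any stratum, each $\chi^p$ vanishes everywhere or nowhere.
\end{enumerate}
We call $U$, together with $\chi$, a \emph{chart at $x$} with cone $\sigma_E$.

\subsection{Subdivisions}

A cone $\tau\subseteq\sigma_E$ is \emph{adapted} to a subset $H\subseteq M$ if each $h\in H$, viewed as a linear function, is non-negative on all of $\tau$ or non-positive on all of $\tau$.

\begin{lemma}\label{lemma_subdivision}
Let a finite set $H_\sigma$ of integral linear functions be given on each cone $\sigma$ of $\Sigma_X$. Then $\Sigma_X$ has a subdivision in which, for every $\sigma$, all cones contained in $\sigma$ are adapted to $H_\sigma$.
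\end{lemma}

\begin{proof}
Pass to a barycentric subdivision, which is simplicial. Extend each $h\in H_\sigma$ to a function on $\Sigma_X$ that is linear on the new cones, by declaring it zero on the rays outside $\sigma$. Now cut every new cone along the zero sets of all these functions. The cuts agree on common faces.
\end{proof}

For a cone $\tau\subseteq\sigma_E$ we always write
\begin{equation*}
Q=\tau^\vee\cap M\supseteq P \ ,\qquad Q^\ast=\tau^\perp\cap M \ ,\qquad Q_+=Q-Q^\ast \ .
\end{equation*}
Every $w\in\mathring\tau$ is positive on $Q_+$. Since $M/Q^\ast$ is free of rank $\dim\tau$, we can choose a decomposition
\begin{equation}\label{eq_splitting}
M=Q^\ast\oplus L \ ,\qquad Q=Q^\ast\oplus S \ ,\qquad S=Q\cap L \ .
\end{equation}
The monoid $S$ is finitely generated, its only unit is $0$, and $S^{gp}=L$ has rank $\dim\tau$.

\subsection{Toroidal modifications}\label{section_modifications}

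The following is needed only for Theorem \ref{thm_modification}. By \cite[Propositions 9.9, 9.11 and 10.3]{Kato}, a subdivision of $\Sigma_X$ is the cone complex of a log-regular variety $\widetilde X$ with open stratum $X_0$ and with a proper morphism $\pi\colon\widetilde X\to X$, called a \emph{toroidal modification}. If $U$ is a chart with cone $\sigma$, then $\pi^{-1}(U)$ meets only the strata of cones $\tau\subseteq\sigma$. Its intersection with the stratum of $\tau$ is the zero locus of $Q_+$ in the affine open subset
\begin{equation*}
U_\tau=U\times_{\Spec k[P]}\Spec k[Q]\subseteq\widetilde X \ .
\end{equation*}

\section{Tropicalization}

\subsection{Tropical varieties}

Let $X^\beth$ be the space obtained by gluing the sets of bounded valuations on the rings $\calO_X(U)$, for $U\subseteq X$ open and affine \cite{Thuillier}. Suppose that $v\in X^\beth$ has its kernel in $X_0$ and its center in a chart with cone $\sigma$. In this chart the tropicalization map of \cite{Ulirsch} is given by
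\begin{equation*}
\trop_X(v)=\big(p\mapsto v(\chi^p)\big)\in\sigma\subseteq\Sigma_X \ .
\end{equation*}
Taking a chart at the center of $v$, we see from (C2) and the disjointness of the sets $\mathring\sigma_E$ that
\begin{equation}\label{eq_center}
\text{the center of $v$ lies in $E$}\quad\Longleftrightarrow\quad\trop_X(v)\in\mathring\sigma_E \ .
\end{equation}
For $Y\subseteq X_0$ closed and $U\subseteq X$ open, set
\begin{equation*}
\Trop_U(Y)=\{\trop_X(v)\mid v\in X^\beth\text{ has its kernel in $Y$ and its center in $U$}\} \ .
\end{equation*}
For $U=X$ this is the tropical variety of \cite{Ulirsch}. By \eqref{eq_center} we have $\Trop_X(Y)=\Trop_{X'}(Y)\cap\Sigma_X$.

Let $U$ be a chart with cone $\sigma$. A \emph{piece} of $Y$ in $U$ is the coordinate ring $A$ of a reduced irreducible component of $\Ybar\cap U$. By (C1) no $\chi^p$ is zero in $A$, so $\chi$ extends to a homomorphism $M\to(\Frac A)^\ast$. The set $\Trop_U(Y)$ is the union, over the finitely many pieces, of
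\begin{equation*}
T(A)=\{v\circ\chi\mid v\text{ is a bounded valuation on $A$, finite on $\chi(P)$}\}\subseteq\sigma \ .
\end{equation*}

\subsection{Two lemmas}

Fix a piece $A$ and put $d=\dim A$. For a cone $\tau\subseteq\sigma$ define
\begin{equation*}
A_\tau=A[\chi^q: q\in Q]\subseteq\Frac A \ ,\qquad I_\tau=(\chi^q: q\in Q_+)\subseteq A_\tau \ .
\end{equation*}
Then $A_\tau$ is a finitely generated domain of dimension $d$, so that $\hgt\frakp+\dim A_\tau/\frakp=d$ for each of its primes $\frakp$. Since $P$ is saturated, we have $Q=P$ and $A_\tau=A$ for $\tau=\sigma$.

\begin{lemma}[Lifting]\label{lemma_lifting}
Let $\frakp$ be a prime of $A_\tau$ that is minimal over $I_\tau$. Then $\hgt\frakp\leq\dim\tau$. If equality holds, then $\tau\subseteq T(A)$.
\end{lemma}

\begin{proof}
Let $R$ be the quotient of the completion of $(A_\tau)_\frakp$ by a minimal prime, chosen so that $\dim R=\hgt\frakp$. By (A1) it has a coefficient field $\kappa$. With $S$ as in \eqref{eq_splitting}, let $\Lambda=\kappa[[S]]$ be the ring of formal sums $\sum_{s\in S}a_sz^s$. It is the completion of $\kappa[S]$ at the maximal ideal $(z^s:s\neq0)$, hence noetherian and local of dimension $\dim\tau$. It is a domain, because for a grading that is positive on $S-\{0\}$ the parts of lowest degree multiply in the domain $\kappa[S]$.

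The elements $\chi^s$ with $s\in S-\{0\}$ generate $I_\tau$. In $R$ they therefore generate an ideal primary to the maximal ideal. So $z^s\mapsto\chi^s$ defines a local homomorphism of $\kappa$-algebras $\Lambda\to R$, which is finite by (A2). Hence $\hgt\frakp\leq\dim\tau$, and in case of equality $\Lambda\to R$ is injective.

Assume equality and let $w\in\tau$. The formula
\begin{equation*}
v\Big(\sum a_sz^s\Big)=\min\{w(s)\mid a_s\neq0\}
\end{equation*}
defines a bounded valuation on $\Lambda$ with zero kernel. Indeed, the minimum exists because $w(S)$ is a finitely generated submonoid of $\R_{\geq0}$, and $v$ is additive on products because $\Lambda$ is a domain. Extend $v$ to $\Frac R$ by (A3). The extension is non-negative on $R$, as $R$ is integral over $\Lambda$. Its pullback to $A_\tau$ satisfies $v(\chi^q)=w(q)$ for $q\in S$ by construction, and for $q\in Q^\ast$ because then $\chi^q$ is a unit and $w(q)=0$. Since $P\subseteq Q^\ast\oplus S$, restricting to $A$ gives $w\in T(A)$.
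\end{proof}

\begin{lemma}[Cutting]\label{lemma_cutting}
There is a finite set $H\subseteq M$ such that, for every cone $\tau\subseteq\sigma$ adapted to $H$, every prime $\frakp\supseteq I_\tau$ of $A_\tau$ satisfies $\hgt\frakp\geq\dim\tau$.
\end{lemma}

\begin{proof}
Choose generators $f_1,\ldots,f_n$ of the $k$-algebra $A$ and a basis $e_1,\ldots,e_r$ of $M$. Call the elements $t_1,\ldots,t_n,z^{e_1},\ldots,z^{e_r}$ of $k[M][t_1,\ldots,t_n]$ the \emph{variables}, and map them to $\Frac A$ by $t_i\mapsto f_i$ and $z^m\mapsto\chi^m$. This field has transcendence degree $d$. So for each set of $d+1$ variables we can choose a non-zero polynomial in these variables,
\begin{equation*}
F=\sum_m c_m(t)z^m \ ,\qquad\text{such that}\qquad\sum_mc_m(f)\chi^m=0 \ .
\end{equation*}
Let $H$ consist of the differences $m-m'$ of exponents that occur in the same $F$.

Let $\tau$ and $\frakp$ be as in the statement, and put $B=A_\tau/\frakp$. Using \eqref{eq_splitting}, define a homomorphism to a ring of Laurent polynomials over $B$ in $\dim\tau$ variables:
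\begin{equation*}
\psi\colon k[M][t_1,\ldots,t_n]\longrightarrow B[L] \ ,\qquad t_i\mapsto f_i \ ,\qquad z^{q+l}\mapsto\chi^qz^l\quad(q\in Q^\ast,\ l\in L) \ .
\end{equation*}
It is surjective, since $\chi(Q_+)$ vanishes in $B$.

Fix $w\in\mathring\tau$. For each chosen $F$, let $F_w\neq0$ be the sum of those terms of $F$ for which $w(m)$ is minimal, and let $m_0$ be one of their exponents. As $\tau$ is adapted to $H$, we have $m-m_0\in Q^\ast$ for the exponents of $F_w$, and $m-m_0\in Q_+$ for the other exponents of $F$. Thus $\sum c_m(f)\chi^{m-m_0}=0$ is an identity in $A_\tau$, and modulo $\frakp$ it reads $\psi(z^{-m_0}F_w)=0$. Hence $\psi(F_w)=0$.

The polynomial $F_w$ involves only variables of $F$. So the images under $\psi$ of any $d+1$ variables are algebraically dependent over $k$. The images of all variables generate the field $\Frac B[L]$. Its transcendence degree $\dim B+\dim\tau$ is therefore at most $d$, and $\hgt\frakp=d-\dim B\geq\dim\tau$.
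\end{proof}

\subsection{Structure of tropical varieties}

Let $H$ be as in Lemma \ref{lemma_cutting}.

\begin{proposition}\label{prop_local}
For a cone $\tau\subseteq\sigma$ adapted to $H$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\mathring\tau$ meets $T(A)$;
\item $I_\tau\neq A_\tau$;
\item $\tau\subseteq T(A)$.
\end{enumerate}
If they hold, every prime minimal over $I_\tau$ has height $\dim\tau$, and so $\dim\tau\leq d$.
\end{proposition}

\begin{proof}
Suppose that $v$ realizes a point $w\in\mathring\tau\cap T(A)$. It extends to the localization $A[\chi^m:m\in M]$, with $v(\chi^m)=w(m)$. The extension is non-negative on $A_\tau$ and positive on $I_\tau$, which proves (b). If (b) holds, apply Lemmas \ref{lemma_lifting} and \ref{lemma_cutting} to any prime minimal over $I_\tau$. This gives (c) and the last assertion. Clearly (c) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_structure}]
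Cover $X$ by finitely many charts, so that $\Trop_X(Y)$ is the union of finitely many sets $T(A)$. Apply Lemma \ref{lemma_subdivision}, taking for $H_\sigma$ the union of the sets $H$ of all pieces in the charts with cone $\sigma$. Let $w\in T(A)\subseteq\sigma$, and let $\tau$ be the cone of the subdivision with $w\in\mathring\tau$. Then $\tau\subseteq\sigma$, and Proposition \ref{prop_local} gives $\tau\subseteq T(A)$ and $\dim\tau\leq\dim Y$.
\end{proof}

\section{Tropical compactification}

\subsection{Proofs of the theorems}

We start with the logarithmic form of \cite[Lemma 2.2]{Tevelev}.

\begin{lemma}[Tevelev's lemma]\label{lemma_Tevelev}
A stratum $E$ meets $\Ybar$ if and only if $\mathring\sigma_E$ meets $\Trop_X(Y)$.
\end{lemma}

\begin{proof}
By \eqref{eq_center} it suffices to show that $\Ybar$ is the set of centers of the points of $X^\beth$ with kernel in $Y$. Such a center is a specialization of the kernel, so it lies in $\Ybar$. Conversely, a point of $\Ybar$ is a prime $\frakp$ of some piece $A$. It is the center of a bounded valuation on $A$ with zero kernel: use the trivial valuation if $\frakp=0$, and apply (A4) to $A_\frakp$ otherwise.
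\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
\framebox{Part (i):} The closure of $Y$ in $X'$ is proper and contains $\Ybar$ as a dense open subset. So $\Ybar$ is proper if and only if this closure meets no stratum of $X'-X$. By Lemma \ref{lemma_Tevelev} for $X'$, this means $\Trop_{X'}(Y)\subseteq\Sigma_X$.

\smallskip
\framebox{Part (iii):} Put $d=\dim Y$ and $r=\codim_XE$. Let $W$ be an irreducible component of $\Ybar\cap E$, with generic point $\eta$. We claim that
\begin{equation}\label{eq_lower}
\dim W\geq d-r \ ,
\end{equation}
with equality if and only if $\Trop_U(Y)\supseteq\sigma_E$ for all charts $U$ at $\eta$. This suffices, since an open set meets $\Ybar\cap E$ exactly when it contains a chart at the generic point of some component.

Let $U$ be a chart at $\eta$, and let $A$ be a piece in $U$ whose spectrum contains $\eta$. By (C2), the point $\eta$ is a prime minimal over $I_{\sigma_E}$, and its height is $d-\dim W$. Lemma \ref{lemma_lifting} gives \eqref{eq_lower}, and gives $\sigma_E\subseteq\Trop_U(Y)$ in case of equality.

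Suppose instead that $n=\dim W>d-r$. Choose $f_1,\ldots,f_n\in\calO_X(U)$ that are algebraically independent on $W$, and a basis $e_1,\ldots,e_r$ of $M$. The $n+r>d$ functions $f_i,\chi^{e_j}$ are algebraically dependent on each component of $Y\cap U$. Multiplying the relations, we obtain an identity
\begin{equation*}
\sum_{m\in J}c_m(f)\chi^m=0\qquad\text{on }Y\cap U \ ,
\end{equation*}
where $J\subseteq M$ is finite and non-empty and the polynomials $c_m$ are non-zero. No $c_m(f)$ vanishes at $\eta$, so after shrinking $U$ they are all units. If $v$ realizes a point $w\in\Trop_U(Y)$, the term indexed by $m$ then has value $w(m)$. As the terms sum to zero, two of these values coincide. Thus $\Trop_U(Y)$ lies in finitely many hyperplanes of $\Hom(M,\R)$ and cannot contain $\sigma_E$.

\smallskip
\framebox{Part (ii):} By Lemma \ref{lemma_Tevelev} every stratum meets $\Ybar$. Now make the additional assumptions. In view of \eqref{eq_lower} and $\Ybar\cap X_0=Y$, it remains to show that
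\begin{equation*}
\dim W+\codim_XE\leq\dim Y
\end{equation*}
whenever $W\subseteq\Ybar$ is closed and irreducible with generic point in a stratum $E\neq X_0$. We use induction on $\dim W$. If $W$ is a point, the inequality follows from Theorem \ref{thm_structure}, because $\sigma_E\subseteq\Trop_X(Y)$.

Otherwise $W$ contains a closed curve, so there is a point $x\in W-E$. Take a chart $U$ at $x$. By (C2) some $\chi^p$ vanishes at $x$ but not at the generic point of $W$. By the principal ideal theorem its zero locus in $W\cap U$ has a component of dimension $\dim W-1$. Let $W'$ be the closure of this component. By (C3) the function $\chi^p$ has no zero on $E\cap U$. Hence the generic point of $W'$ lies in a stratum $E'\subseteq\overline E-E$, and by induction
\begin{equation*}
\dim W+\codim_XE\leq\dim W'+\codim_XE'\leq\dim Y \ .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_modification}]
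Take the charts and the subdivision from the proof of Theorem \ref{thm_structure}, and let $\widetilde X$ be the associated modification. Let $A$ be a piece in a chart $U$ with cone $\sigma$, and let $\tau\subseteq\sigma$ be a cone of the subdivision. In the notation of Section \ref{section_modifications}, the image of $\calO(U_\tau)$ in $\Frac A$ is $A_\tau$. So the closure of $Y$ in $U_\tau$ is the union of the $\Spec A_\tau$, and its intersection with the stratum of $\tau$ is the union of the $\Spec A_\tau/I_\tau$. By Proposition \ref{prop_local} all components of these have dimension $\dim Y-\dim\tau$. By the same proposition, one of them is non-empty, for some chart, exactly when $\tau\subseteq\Trop_X(Y)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_existence}]
We follow \cite{Ulirsch}. By the theorems of Nagata and Hironaka, $X_0$ is the complement of a simple normal crossings divisor in a smooth proper variety, and this pair is log-regular. Apply Theorem \ref{thm_modification} to it. The cones contained in the tropical variety form a subcomplex, so their strata form an open subset of the proper variety $\widetilde X$. This open subset contains the closure of $Y$ in $\widetilde X$ and has the required properties.
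\end{proof}

\begin{remark}
For an equidimensional closed subset $Y$ of a torus we also recover the purity statement of the Bieri--Groves theorem with constant coefficients. Apply Theorem \ref{thm_modification} to a proper toric variety, and let $\tau$ be maximal among the cones in the tropical variety. The intersection of the closure of $Y$ with the orbit of $\tau$ is then non-empty, proper and affine. It is therefore finite, and $\dim\tau=\dim Y$.
\end{remark}

\subsection{Counterexamples}

\begin{example}\label{example_toric}
Let $X=\A^2\times\Gm=\Spec k[x,y,u^{\pm1}]$ and $X'=(\PP^1)^3$, with their toric logarithmic structures. Then $\Sigma_X$ consists of the faces of $\sigma_E=\R_{\geq0}^2\times\{0\}$, where $E=\{x=y=0\}$. Fix $\lambda\in k-\{0,1\}$ and let $Y\subseteq\Gm^3$ be the surface
\begin{equation*}
y-x=u\,(y-\lambda x) \ .
\end{equation*}
This equation is irreducible, so it also defines $\Ybar$ in $X$, and $k(Y)=k(x,y)$. For $a,b\geq0$ consider the monomial valuation $v$ of $k(x,y)$ with $v(x)=a$ and $v(y)=b$. Both $y-x$ and $y-\lambda x$ have value $\min(a,b)$, so $v(u)=0$. Hence $v$ is centered in $X$ and has tropicalization $(a,b,0)$. This shows $\Trop_{X'}(Y)\supseteq\Sigma_X$. But $\Ybar$ contains $E$, so that
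\begin{equation*}
\dim\Ybar\cap E=1 \ ,\qquad \dim Y-\codim_XE=0 \ .
\end{equation*}

The proof of \cite[Theorem 1.2 (ii)]{Ulirsch} chooses a fan that has $\sigma_E$ as a cone and whose support is the usual tropical variety of $Y$. Here no such fan exists. That tropical variety is the union of the planes $\{w_3=0\}$ and $\{w_1=w_2\}$ in $\R^3$, and the second plane crosses the relative interior of $\sigma_E$.
\end{example}

\begin{example}
Outside the toric case even the equality $\Trop_{X'}(Y)=\Sigma_X$ does not imply \eqref{eq_expected}. Let $X=X'=(\PP^1)^3$, now with open stratum $X_0=\Gm^2\times\PP^1$, so that $\Sigma_X$ is the fan of $\PP^1\times\PP^1$. Let $Y$ be the graph of $[y-x:y-\lambda x]\colon\Gm^2\to\PP^1$. The monomial valuations of $k(x,y)$ show that $\Trop_X(Y)=\Sigma_X$. Yet the surface $\Ybar$ contains the stratum $\{(0,0)\}\times\PP^1$ of codimension two.
\end{example}

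\begin{example}\label{example_mixed}
Let $X_0=\A^1\times\PP^2$ and $Y=(\{0\}\times\PP^2)\cup(\A^1\times\{\mathrm{pt}\})$. Let $X$ be any log-regular variety with open stratum $X_0$ in which $\Ybar$ is proper. Then $X\neq X_0$, so $X$ has a stratum $E$ of codimension one. The set $\Ybar-Y$ is finite, whereas $\dim Y-\codim_XE=1$. So Corollary \ref{cor_existence} fails without equidimensionality. The same is true of the last assertion of Theorem \ref{thm_main} (ii), since $\Trop_X(Y)=\Sigma_X$ for $X=\PP^1\times\PP^2$.
\end{example}

\end{document}
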